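\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^s_p}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Weak and viscosity solutions under natural growth]{Weak and viscosity solutions of fractional non-homogeneous problems with natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fractional $p$-Laplacian, nonlocal gradient, natural growth, viscosity solutions, weak solutions.}

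\begin{abstract}
We prove that locally bounded weak and viscosity supersolutions of $\fl u=f(x,u,D_s^pu)$ coincide when $f$ is only continuous and has at most natural growth from below. No monotonicity, Lipschitz condition or comparison principle is assumed. Discontinuous supersolutions are allowed if their jumps are smaller than the reciprocal of the growth constant. Both restrictions are sharp. In the viscosity inequality the nonlocal gradient has to be evaluated in a limit sense, and we show that the equivalence fails for the definition used so far.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $0<s<1$ and $1<p<\infty$. This paper compares weak and viscosity solutions of
\begin{equation}\label{problem}
\fl u=f(x,u,D_s^pu)\quad\text{in }\Omega,
\end{equation}
where $f=f(x,t,\eta)$ is a continuous function on $\Omega\times\R\times[0,\infty)$ and
\begin{align*}
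\fl u(x)&:=\mathrm{p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,\\
D_s^pu(x)&:=\int_{\R^n}\frac{|u(x)-u(y)|^{p}}{|x-y|^{n+sp}}\,dy.
\end{align*}
The quantity $D_s^pu$ plays the role of $|\nabla u|^p$. Linear growth of $f$ in $\eta$ is therefore the \emph{natural} growth for \eqref{problem}. It is the one met in fractional harmonic maps, see \cite{CD}.

\medskip

For the local equation $-\Delta_pu=f(x,u,\nabla u)$, the equivalence of the two notions goes back to Juutinen, Lindqvist and Manfredi \cite{JLM} when $f\equiv0$. Julin and Juutinen \cite{JJ} found a proof by infimal convolution, which Medina and Ochoa \cite{MO} extended to right hand sides depending on $u$ and $\nabla u$. Related equations with gradient terms are treated by Siltakoski \cite{S1,S2}. For the fractional $p$-Laplacian, the case $f\equiv0$ is due to Korvenp\"a\"a, Kuusi and Lindgren \cite{KKL}. For $f=f(x)$, the passage from weak to viscosity solutions can be found in \cite{SV} ($p=2$) and in \cite{BT}.

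The full problem \eqref{problem} was studied by Barrios and Medina \cite{BM}, whose work is our starting point. Their Theorem 1.1 says that a viscosity supersolution which is bounded and lower semicontinuous in all of $\R^n$ is a weak supersolution, provided that $f$ is uniformly continuous, non-increasing in $t$, Lipschitz in $\eta$, and
\begin{equation}\label{BMgrowth}
|f(x,t,\eta)|\le\gamma(|t|)\,\eta^{\frac{p-1}{p}}+\phi(x).
\end{equation}
Here and below $\gamma\ge0$ is continuous and $\phi$ is locally bounded in $\Omega$. They obtain the converse for continuous supersolutions and $f$ Lipschitz in $\eta$, under the hypothesis that a comparison principle holds. They also point out that no such principle is known when $f$ depends on $\eta$.

Later work has enlarged the class of operators: Orlicz operators in \cite{BDO}, nonlocal double phase operators in \cite{GLZ}, and mixed local and nonlocal operators in \cite{LG}. See also \cite{JSU,XZ} for homogeneous parabolic equations. The recent theorems in \cite{GLZ,LG} keep the monotonicity, the Lipschitz condition and the exponent in \eqref{BMgrowth} for one implication, and the comparison hypothesis for the other. For \eqref{problem}, we remove the structural hypotheses and reach the optimal growth.

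\medskip

The definition of viscosity solution needs attention first. In \cite{BM,GLZ,LG} the inequality $\fl\psi(x_0)\ge f(x_0,\psi(x_0),D_s^p\psi(x_0))$ is required of every test function $\psi\le u$ touching $u$ at $x_0$. A narrow and deep spike in $\psi$ increases $D_s^p\psi(x_0)$ by any prescribed amount while hardly changing $\fl\psi(x_0)$. As a result, even $u\equiv0$ is not a supersolution of $\fl u=\arctan(D_s^pu)$ in that sense (Proposition \ref{spike}). We therefore replace $u$ by $\psi$ only in a ball $B_r(x_0)$, and require the inequality only in the limit $r\to0$ (Definition \ref{defVisc}). This asks less than \cite{BM} does, and it gives the usual notion when $f$ does not depend on $\eta$.

All sub- and supersolutions in this paper belong to
\[
X(\Omega):=L^\infty_{loc}(\Omega)\cap L^p_{sp}(\R^n),\qquad
L^p_{sp}(\R^n):=\Big\{u:\int_{\R^n}\frac{|u(y)|^p\,dy}{(1+|y|)^{n+sp}}<\infty\Big\}.
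\]
Without this tail condition $D_s^pu$ is infinite everywhere. Besides the continuity of $f$, we make one assumption.

\begin{itemize}
\item[(H)] Every point of $\Omega$ is the centre of a ball $B\Subset\Omega$ for which there are constants $A,C_0>0$ with $A\osc_Bu<1$ and
\begin{equation}\label{growth}
f(x,t,\eta)\ge-A\eta-C_0\qquad\text{for }x\in B,\ \ \inf_Bu\le t\le\sup_Bu,\ \ \eta\ge0.
\end{equation}
\end{itemize}
For weak supersolutions, infima and suprema are understood as essential ones. No upper bound on $f$ is imposed. Condition (H) holds in each of the following cases:
\begin{itemize}
\item $u$ is continuous in $\Omega$ and $f\ge-\gamma(|t|)\eta-\phi(x)$;
\item $u$ is any element of $X(\Omega)$ and $f\ge-\gamma(|t|)\omega(\eta)-\phi(x)$, where $\omega\geq 0$ is continuous and $\omega(\eta)/\eta\to0$ as $\eta\to\infty$.
\end{itemize}
The second case contains \eqref{BMgrowth}. We write $u_*(x):=\lim_{r\to0}\essinf_{B_r(x)}u$ for $x\in\Omega$, and $u_*:=u$ outside $\Omega$. Our first result is the following.

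\begin{theorem}\label{ViscToWeak}
Let $u$ be a viscosity supersolution of \eqref{problem} satisfying {\rm(H)}. Then $u\in W^{s,p}_{loc}(\Omega)$, $f(\cdot,u,D_s^pu)\in L^1_{loc}(\Omega)$, and $u$ is a weak supersolution of \eqref{problem}. Moreover, $u=u_*$ at every point of $\Omega$.
\end{theorem}

This contains \cite[Theorem 1.1]{BM}. As in \cite{JJ,MO,BM}, the proof uses infimal convolutions $u_\eps$. With our weaker definition, however, $u_\eps$ does not inherit the equation. The equation is available only at the minimizing point $x_\eps$, and it involves $D_s^pu(x_\eps)$ instead of $D_s^pu_\eps(x)$. We use the non-negative defect in the inequality $\fl u_\eps(x)\ge\fl u(x_\eps)$, which is usually discarded. Where this defect is large, it dominates the right hand side. Where it stays bounded, we show that $D_s^pu(x_\eps)\to D_s^pu(x)$ (Proposition \ref{stability}). For discontinuous $u$, the main difficulty is to exclude that energy concentrates on large jumps over short distances. We do this with a weak Harnack inequality and the argument of Stein's $L\log L$ theorem \cite{St}.

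\medskip

The converse holds under the same assumption, with no comparison principle and no continuity of $u$.

\begin{theorem}\label{WeakToVisc}
Let $u$ be a weak supersolution of \eqref{problem} satisfying {\rm(H)}. Then $u=u_*$ a.e., every point of $\Omega$ is a Lebesgue point of $u_*$, and $u_*$ is a viscosity supersolution of \eqref{problem}.
\end{theorem}

For $f\equiv0$, the identity $u=u_*$ a.e.\ is known from \cite{KKP}. To prove Theorem \ref{WeakToVisc} we test the equation with $(\psi+1/j-u)_+$ and find points near the contact point at which a pointwise inequality holds, again with a non-negative defect. Proposition \ref{stability} then applies to these points too. For solutions we obtain:

\begin{corollary}\label{cor}
Let $u\in X(\Omega)$ and $|f(x,t,\eta)|\le\gamma(|t|)\omega(\eta)+\phi(x)$, with $\omega\geq 0$ continuous. Assume that either $\omega(\eta)=\eta$ and $u\in C(\Omega)$, or $\omega(\eta)/\eta\to0$ as $\eta\to\infty$. Then $u$ is a weak solution of \eqref{problem} if and only if it agrees a.e.\ with a viscosity solution.
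\end{corollary}

Neither the exponent of $\eta$ nor the constant $1$ in (H) can be improved.

\begin{prop}\label{sharp}
Let $\Omega=B_1$.
\begin{itemize}
\item[(i)] For every $m>1$, the equation with $f=-\eta^m$ has a bounded H\"older continuous viscosity supersolution that is not in $W^{s,p}_{loc}(\Omega)$.
\item[(ii)] If $sp\le n$, then for every $m>1$ there are a continuous $f$ with $|f|\le C\eta^m$ and a H\"older continuous weak solution that is not a viscosity supersolution.
\item[(iii)] The equation with $f=-\eta$ has a viscosity supersolution with values in $\{0,1\}$ that is not in $W^{s,p}_{loc}(\Omega)$.
\item[(iv)] If $sp<1$, the equation with $f=(2t-1)\eta$ has a weak solution with values in $\{0,1\}$ that does not agree a.e.\ with any viscosity solution.
\end{itemize}
\end{prop}

A smallness condition of the same type as in (H), with a counterexample when it fails, appears in the regularity theory of Caffarelli and D\'avila \cite{CD} for systems with $p=2$.

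The proofs of Theorems \ref{ViscToWeak} and \ref{WeakToVisc} use only that the kernel is even, translation invariant and comparable to $|x-y|^{-n-sp}$. Both theorems therefore hold for every measurable kernel with these properties, used in both $\fl$ and $D_s^p$. We do not consider the more general operators of \cite{BDO,GLZ,LG}.

\medskip

Section 2 contains the definitions and the tools shared by the two implications. Theorem \ref{ViscToWeak} is proved in Section 3. Section 4 contains the proofs of Theorem \ref{WeakToVisc} and Corollary \ref{cor}, followed by the counterexamples. The letter $C$ stands for positive constants whose value is not tracked.

\section{Preliminaries}

\subsection{Notions of solutions}
We write
\[
J(a):=|a|^{p-2}a,\qquad d\mu(z):=|z|^{-n-sp}dz,\qquad \delta u(x,z):=u(x+z)-u(x).
\]
For $0\le\tau<r\le\infty$ we set
\begin{gather*}
\cL_\tau^ru(x):=-\int_{\tau\le|z|<r}J(\delta u(x,z))\,d\mu,\qquad
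\cD_\tau^ru(x):=\int_{\tau\le|z|<r}|\delta u(x,z)|^p\,d\mu,\\
\cE_\tau^r(u,\varphi):=\frac12\int_{\R^n}\int_{\tau\le|z|<r}J(\delta u)\,\delta\varphi\,d\mu\,dx,
\end{gather*}
where $\cL_0^r$ is a principal value. Thus $\fl=\cL_0^\infty$ and $D_s^p=\cD_0^\infty$. We put $\cE:=\cE_0^\infty$. For $\tau>0$ and bounded, compactly supported $\varphi$, the change of variables $(x,z)\mapsto(x+z,-z)$ gives
\begin{equation}\label{parts}
\cE_\tau^r(u,\varphi)=\int\varphi\,\cL_\tau^ru\,dx.
\end{equation}
Translations act continuously on $L^p_{sp}(\R^n)$, and $\mu$ is finite on $\{|z|\ge r\}$. Hence, for $u\in L^p_{sp}(\R^n)$ and $r>0$, the functions
\begin{equation}\label{tail}
(x,t)\mapsto\int_{|z|\ge r}J(u(x+z)-t)\,d\mu,\qquad (x,t)\mapsto\int_{|z|\ge r}|u(x+z)-t|^p\,d\mu
\end{equation}
are continuous on $\R^n\times\R$. In particular, a function $u\in X(\Omega)$ belongs to $W^{s,p}_{loc}(\Omega)$ if and only if $D_s^pu\in L^1_{loc}(\Omega)$.

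\begin{definition}\label{defWeak}
A function $u\in X(\Omega)\cap W^{s,p}_{loc}(\Omega)$ is a \emph{weak supersolution} of \eqref{problem} if $f(\cdot,u,D_s^pu)\in L^1_{loc}(\Omega)$ and
\[
\cE(u,\varphi)\ge\int_\Omega f(x,u,D_s^pu)\,\varphi\,dx\qquad\text{for all }0\le\varphi\in C_0^\infty(\Omega).
\]
\end{definition}

By mollification and H\"older's inequality, one may then use any bounded $0\le\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$. The factor $\frac12$ in $\cE$ is the normalization consistent with \eqref{parts}. We use $W^{s,p}_{loc}(\Omega)$ where \cite{BM} has $W^{s,p}(\Omega)$, since the estimates, there as here, are interior ones.

The test functions are those of \cite{KKL}, written in local form. A function $\psi$ of class $C^2$ near $x_0$ is \emph{admissible at} $x_0$ in either of the following cases:
\begin{itemize}
\item[(a)] $p>\frac2{2-s}$, or $\nabla\psi(x_0)\ne0$;
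\item[(b)] $p\le\frac2{2-s}$, $\nabla\psi(x_0)=0$, and there are $\beta>\frac{sp}{p-1}$ (so that $\beta>2$) and $c>0$ such that, near $x_0$,
\[
|\nabla\psi(x)|\ge c|x-x_0|^{\beta-1},\qquad |D^2\psi(x)|\le c^{-1}|x-x_0|^{\beta-2}.
\]
\end{itemize}
We fix once and for all an exponent $q>\max\{2,\frac{sp}{p-1}\}$. The function $P(x):=|x|^q$ is admissible at every point, and so are its translates and non-zero multiples.

We say that $\psi$ \emph{touches} $u$ at $x_0$ if it is admissible at $x_0$, $\psi(x_0)=u(x_0)$, and $\psi\le u$ near $x_0$. In this case $x_0$ is a \emph{contact point} of $u$. For small $r$, we denote by $\psi_r$ the function equal to $\psi$ in $B_r(x_0)$ and to $u$ elsewhere.

\begin{definition}\label{defVisc}
A function $u\in X(\Omega)$, finite and lower semicontinuous in $\Omega$, is a \emph{viscosity supersolution} of \eqref{problem} if
\begin{equation}\label{visc}
\limsup_{r\to0}\Big[\fl\psi_r(x_0)-f\big(x_0,u(x_0),D_s^p\psi_r(x_0)\big)\Big]\ge0
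\end{equation}
whenever $\psi$ touches $u$ at a point $x_0\in\Omega$.
\end{definition}

In either sense, $u$ is a \emph{subsolution} if $-u$ is a supersolution for the right hand side $-f(x,-t,\eta)$, and a \emph{solution} if it is both a sub- and a supersolution. Viscosity solutions are thus continuous in $\Omega$.

\begin{remark}\label{remBM}
In \cite[Definition 2.2]{BM} the inequality
\begin{equation}\label{BMdef}
\fl\psi(x_0)\ge f\big(x_0,\psi(x_0),D_s^p\psi(x_0)\big)
\end{equation}
is imposed on all $\psi\le u$ in $\R^n$ that have a finite tail and touch $u$ at $x_0$. The functions $\psi_r$ are among these. So every $u\in X(\Omega)$ that is a supersolution in that sense satisfies Definition \ref{defVisc}. If $f$ does not depend on $\eta$ the two notions agree, because $\psi\le u$ implies $\fl\psi(x_0)\ge\fl\psi_r(x_0)$.
\end{remark}

\subsection{Auxiliary results}
Given $B$, $A$, $C_0$ as in (H), we always choose $M>0$ with $\osc_Bu\le M$ and $AM<1$. We set
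\[
G(a):=J(a)-A|a|^p,\qquad \Gamma_\theta(a,b):=|J(a)-J(b)|\min\Big\{1,\frac{|a-b|}{\theta}\Big\}\quad(\theta>0),
\]
and $\Gamma_0(a,b):=|J(a)-J(b)|$. We begin with three numerical inequalities.

\begin{lemma}\label{algebra}
{\rm(i)} If $L\ge2$, $\sigma>0$ and $0\le\theta\le\sigma/2$, then for all $a,b\in\R$
\begin{equation}\label{alg1}
|a|^{p-1}\min\{|a|,\sigma\}\le\frac{\sigma}{1-L^{1-p}}\,\Gamma_\theta(a,b)+L^p|b|^p.
\end{equation}
{\rm(ii)} There are $\kappa\in(0,1)$ and $A_1>0$, depending on $p,A,M$, such that
\begin{equation}\label{alg2}
A|a|^p\le(1-\kappa)\Gamma_\theta(a,b)+A_1|b|^p\qquad\text{for }|a|\le M,\ b\in\R,\ 0\le\theta\le M/2.
\end{equation}
{\rm(iii)} There is $\lambda=\lambda(p,A,M)>0$ such that $\Phi(a):=(1-e^{-\lambda a})/\lambda$ satisfies
\begin{equation}\label{alg3}
J(\Phi(a))\le G(a)\qquad\text{for }|a|\le M.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{alg1} is clear if $|a|\le L|b|$. Otherwise $|J(a)-J(b)|\ge(1-L^{1-p})|a|^{p-1}$ and $|a-b|\ge|a|/2$, so that $\Gamma_\theta(a,b)\ge(1-L^{1-p})|a|^{p-1}\min\{1,|a|/\sigma\}$. For (ii), take $\sigma=M$ and $L$ so large that $AM<1-L^{1-p}$.

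For (iii) we use $(1-e^{-t})/t\le(1+t/2)^{-1}$ and $(e^t-1)/t\ge e^{t/2}$, valid for $t>0$. If $0\le a\le M$, it suffices to have $(1+\lambda a/2)^{1-p}\le1-Aa$. This holds at $a=0$, and at $a=M$ if $\lambda$ is large, hence on $[0,M]$ by convexity. If $a<0$, it suffices to have $e^{(p-1)\lambda|a|/2}\ge1+A|a|$, which holds if $\lambda\ge2A/(p-1)$.
\end{proof}

The next estimate is essentially \cite[Lemmas 3.6 and 3.7]{KKL}. We include the short proof.

\begin{lemma}\label{test}
If $\psi$ is admissible at $x_0$, there are $r_0,\nu,C>0$ such that
\[
|\cL_\tau^r\psi(x)|+\cD_0^r\psi(x)\le Cr^\nu\qquad\text{for }x\in B_{r_0}(x_0),\ 0\le\tau<r\le r_0.
\]
In particular, by compactness, for each $R>0$ we have
\begin{equation}\label{boundP}
|\cL_\tau^rP(x)|+\cD_0^rP(x)\le C(R)\qquad\text{for }|x|\le R,\ 0\le\tau<r\le R.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\cD_0^r\psi\le Cr^{p-sp}$. Put $a=\delta\psi(x,z)$ and $b=\nabla\psi(x)\cdot z$, so that $|a-b|\le C|z|^2$. Since $J(b)$ is odd in $z$, it is enough to bound $I:=\int_{|z|<r}|J(a)-J(b)|\,d\mu$. If $p\ge2$, the integrand is at most $C|z|^p$. If $p<2$, we use
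\[
|J(a)-J(b)|\le C\min\{|a-b|^{p-1},\,|b|^{p-2}|a-b|\}.
\]
The first bound gives $I\le Cr^{2(p-1)-sp}$ when $p>\frac2{2-s}$. The second gives $I\le Cr^{p-sp}$ when $\nabla\psi(x_0)\neq0$, because $\int_{S^{n-1}}|e\cdot\vartheta|^{p-2}d\vartheta<\infty$ for unit vectors $e$.

In case (b), let $d=|x-x_0|\le1$. Then $|a-b|\le C(d+|z|)^{\beta-2}|z|^2$. Using the second bound for $|z|<d$ and the first for $|z|\ge d$, we get
\[
I\le Cd^{\beta(p-1)-p}\min\{r,d\}^{p-sp}+Cr^{\beta(p-1)-sp}\le Cr^\nu,
\]
where $\nu=\min\{p-sp,\beta(p-1)-sp\}>0$ and the first term is absent if $d=0$.
\end{proof}

In particular, if $\psi$ touches $u$ at $x_0$, then as $r\to0$
\begin{equation}\label{patch}
\fl\psi_r(x_0)=\cL_r^\infty u(x_0)+o(1),\qquad D_s^p\psi_r(x_0)=\cD_r^\infty u(x_0)+o(1).
\end{equation}
It is well known that nonlocal operators can be evaluated classically at contact points, see \cite{CS,KKL}. Under (H) this is also true of $D_s^p$.

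\begin{lemma}\label{contact}
Let $u$ be a viscosity supersolution satisfying {\rm(H)}. At every contact point $x_0\in\Omega$, both $\fl u(x_0)$ and $D_s^pu(x_0)$ exist and are finite, and
\[
\fl u(x_0)\ge f\big(x_0,u(x_0),D_s^pu(x_0)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi$ touch $u$ at $x_0$, let $r_0$ be small, and put
\[
m(r):=\int_{r\le|z|<r_0}\Gamma_0\big(\delta u(x_0,z),\delta\psi(x_0,z)\big)\,d\mu .
\]
As $\delta u\ge\delta\psi$ in this integral, $\cL_r^\infty u=\cL_{r_0}^\infty u+\cL_r^{r_0}\psi-m(r)$ at $x_0$. By \eqref{alg2}, $A\cD_r^\infty u(x_0)\le(1-\kappa)m(r)+C$. By \eqref{patch} and \eqref{growth}, the bracket in \eqref{visc} is then at most $C-\kappa m(r)$. Hence the monotone function $m$ is bounded. It follows that $\cL_r^\infty u(x_0)$ and $\cD_r^\infty u(x_0)$ have finite limits as $r\to0$, and \eqref{visc} gives the inequality.
\end{proof}

We now isolate a property that supersolutions of both kinds will be shown to have. We call $(u,v)$ a \emph{model pair} in $B$ if $u\in L^p_{sp}(\R^n)$, $v$ is lower semicontinuous in $B$, $v\le u$ in $B$, $\sup_Bu-\inf_Bv\le M$, and
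\begin{equation}\label{model}
\liminf_{r\to0}\int_{|z|\ge r}G\big(u(x+z)-v(x)\big)\,d\mu\le C_0\quad\text{at every contact point $x\in B$ of }v.
\end{equation}
By Lemma \ref{contact} and \eqref{growth}, $(u,u)$ is a model pair if $u$ is a viscosity supersolution. Model pairs satisfy a weak Harnack inequality. The proof is a barrier argument in the manner of Silvestre \cite{Si}.

\begin{lemma}\label{harnack}
Let $(u,v)$ be a model pair in $B$, let $\overline{B_R(x_0)}\subset B$, and let $k:=\inf_{B_R(x_0)}v$. Then, for $y\in B_{R/4}(x_0)$ and $0<\rho<R/8$,
\begin{equation}\label{wh}
\fint_{B_\rho(y)}(u-k)^{p-1}\le C_1(v(y)-k)^{p-1}+C_2\rho^{sp}.
\end{equation}
Here $C_1$ depends only on $n,s,p,q,A,M$, and $C_2$ does not depend on $y,\rho$. Moreover,
\begin{equation}\label{lebesgue}
\lim_{\rho\to0}\fint_{B_\rho(y)}|u-v(y)|=0\qquad\text{for every }y\in B.
\end{equation}
\end{lemma}

\begin{proof}
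Take $h$ with $v(y)-k<h\le M+1$. Let $x$ minimize $v+h\rho^{-q}|\cdot-y|^q$ over $\overline{B_{R/2}(y)}$. Comparing with the value at $y$ gives $|x-y|<\rho$ and $0\le v(x)-k<h$. In particular, $x$ is a contact point of $v$. Put
\[
a(z):=u(x+z)-v(x),\qquad g(z):=-h\,\delta P\Big(\frac{x-y}{\rho},\frac z\rho\Big).
\]
For $|z|<2\rho$ we have $a\ge g$ and $|g|\le3^qh$. For $|z|<R/2$ we have $|a|\le M$ and $a\ge-h$.

We estimate the integral in \eqref{model} in three regions. For $|z|<2\rho$, \eqref{alg2} gives
\[
G(a)\ge\kappa\big(J(a)-J(g)\big)+J(g)-A_1|g|^p.
\]
By \eqref{boundP} and scaling, the integral of the last two terms over $\{r\le|z|<2\rho\}$ is at least $-Ch^{p-1}\rho^{-sp}$. For $2\rho\le|z|<R/2$, we have $G(a)\ge-2h^{p-1}$ because $AM<1$. By \eqref{tail}, the integral over $\{|z|\ge R/2\}$ is bounded independently of $y,\rho,h$. Therefore
\[
\int_{|z|<2\rho}\big(J(a)-J(g)\big)\,d\mu\le Ch^{p-1}\rho^{-sp}+C',
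\]
with $C=C(n,s,p,q,A,M)$ and $C'$ independent of $y,\rho,h$. The integrand is non-negative, the density of $\mu$ is at least $(2\rho)^{-n-sp}$ in $B_{2\rho}$, and
\[
(u(x+z)-k)^{p-1}\le(a_++h)^{p-1}\le C\big(J(a)-J(g)\big)+Ch^{p-1}.
\]
Since $B_\rho(y)\subset B_{2\rho}(x)$, we obtain \eqref{wh} on letting $h\downarrow v(y)-k$.

Now take $x_0=y$. By lower semicontinuity, $k\to v(y)$ as $R\to0$. Letting first $\rho\to0$ and then $R\to0$ in \eqref{wh}, we get $\fint_{B_\rho(y)}|u-v(y)|^{p-1}\to0$. As $u$ is bounded in $B$, this implies \eqref{lebesgue}.
\end{proof}

The following proposition is the main step in both theorems. For a sequence of measurable functions $F_j\ge0$ defined near $z=0$, we measure concentration at the origin by
\[
\Theta(F_j):=\lim_{\tau\to0}\limsup_{j\to\infty}\int_{|z|<\tau}F_j\,d\mu .
\]
This quantity is monotone and subadditive, and it does not increase along subsequences.

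\begin{prop}\label{stability}
Let $(u,u)$ be a model pair in $B$, let \eqref{growth} hold, and let $\overline{B_r(x_0)}\subset B$. Suppose that
\[
x_j\to x_0,\qquad u(x_j)\to u(x_0),\qquad D_s^pu(x_j)<\infty,\qquad 0\le\theta_j\to0,
\]
and that $g_j$ is a bounded sequence in $L^p(B_r,\mu)$ with $\Theta(|g_j|^p)=0$. Put
\[
m_j:=\int_{|z|<r}\Gamma_{\theta_j}\big(\delta u(x_j,z),g_j(z)\big)\,d\mu,\qquad
\ell:=\liminf_{j\to\infty}\Big[m_j+f\big(x_j,u(x_j),D_s^pu(x_j)\big)\Big].
\]
If $\ell<\infty$, then $D_s^pu(x_0)<\infty$ and $f(x_0,u(x_0),D_s^pu(x_0))\le\ell$.
\end{prop}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit, and write $a_j(z):=\delta u(x_j,z)$. For large $j$ we have $|a_j|\le M$ in $B_r$.

\smallskip
\noindent STEP 1: The defects are bounded.

By \eqref{growth}, \eqref{alg2} and \eqref{tail}, we have $f(x_j,u(x_j),D_s^pu(x_j))\ge-(1-\kappa)m_j-C$. Hence $m_j$ is bounded for large $j$. By \eqref{alg1} with $L=2$, there is a constant $N$ such that
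\begin{equation}\label{Nsigma}
\Theta\big(|a_j|^{p-1}\min\{|a_j|,\sigma\}\big)\le N\sigma\qquad\text{for every }\sigma>0.
\end{equation}

\smallskip
\noindent STEP 2: $\Theta(\chi_{\{a_j>\sigma\}})=0$ for every $\sigma>0$.

Let $\eps>0$ be small. Choose $R$ so small that $k:=\inf_{B_R(x_0)}u>u(x_0)-\eps$, and put $W:=(u-k)^{p-1}$. By Lemma \ref{harnack}, there are $C_3\ge1$, \emph{independent of} $\eps$, and $\tau_0\in(0,R)$ such that
\begin{equation}\label{cubes}
\fint_QW\le C_3\big(W(y)+\eps^{p-1}\big)\qquad\text{for all cubes $Q\subset B_{\tau_0}(x_0)$ and all }y\in Q.
\end{equation}
Let $j$ be so large that $0\le u(x_j)-k<2\eps$. Let $Q\subset B_{\tau_0}(x_0)$ be a cube centred at $x_j$, and let $E:=Q\cap\{u>u(x_j)+\sigma\}$. Since $W>\sigma^{p-1}$ on $E$, inequality \eqref{cubes} with $y=x_j$ gives
\[
|E|/|Q|\le2C_3(2\eps/\sigma)^{p-1}.
\]
Put $t_0:=(4\eps)^{p-1}$ and $t_1:=\sigma^{p-1}/(4C_3)$, so that $t_0<t_1$ for small $\eps$. For $t\in(t_0,t_1)$, the number $\alpha:=2C_3t\sigma^{1-p}$ satisfies $|E|/|Q|<\alpha<1/2$. The Calder\'on--Zygmund decomposition of $\chi_E$ at height $\alpha$ yields disjoint cubes $Q_i\subset Q$ that cover $E$ up to a null set and satisfy
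\[
\alpha|Q_i|<|E\cap Q_i|\le2^n\alpha|Q_i|.
\]
For $y\in Q_i$, \eqref{cubes} gives $C_3(W(y)+\eps^{p-1})\ge\alpha\sigma^{p-1}=2C_3t$, and so $W(y)>t$. Hence
\[
|Q\cap\{W>t\}|\ge\sum_i|Q_i|\ge\frac{\sigma^{p-1}|E|}{2^{n+1}C_3\,t}.
\]
Integrating over $t\in(t_0,t_1)$, we obtain
\[
\int_{Q\cap\{W>t_0\}}W\ge\frac{\sigma^{p-1}}{2^{n+1}C_3}\,\log\Big(\frac{t_1}{t_0}\Big)\,|E|.
\]
Where $W>t_0$, we have $u-u(x_j)>(u-k)/2>\eps$. We have thus found $\tau_1>0$ such that, for all large $j$ and all $\rho\le\tau_1$,
\begin{equation}\label{eachscale}
\int_{|z|_\infty<\rho}\chi_{\{a_j>\sigma\}}\,dz\le\frac{C\sigma^{1-p}}{\log(t_1/t_0)}\int_{|z|_\infty<\rho}|a_j|^{p-1}\chi_{\{a_j>\eps\}}\,dz.
\end{equation}
Here $|z|_\infty:=\max_i|z_i|$, and $C$ is independent of $\eps$. For $0<|z|_\infty<\tau$ we can write
\[
|z|_\infty^{-n-sp}=\tau^{-n-sp}+(n+sp)\int_0^\tau\chi_{\{|z|_\infty<\rho\}}\,\rho^{-n-sp-1}\,d\rho .
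\]
By Tonelli's theorem, \eqref{eachscale} therefore remains true with $d\mu$ in place of $dz$ and a larger $C$. Using \eqref{Nsigma} at the level $\eps$, we conclude that
\[
\Theta(\chi_{\{a_j>\sigma\}})\le\frac{C\sigma^{1-p}}{\log(t_1/t_0)}\,\Theta\big(|a_j|^{p-1}\chi_{\{a_j>\eps\}}\big)\le\frac{CN\sigma^{1-p}}{\log(t_1/t_0)}.
\]
The right hand side tends to zero as $\eps\to0$.

\smallskip
\noindent STEP 3: Convergence of the nonlocal gradients.

By lower semicontinuity, $a_j(z)\ge-\sigma$ if $|z|$ is small and $j$ is large. Together with Step 2, this gives $\Theta(\chi_{\{|a_j|>\sigma\}})=0$. Since
\[
|a_j|^p\le|a_j|^{p-1}\min\{|a_j|,\sigma\}+M^p\chi_{\{|a_j|>\sigma\}},
\]
\eqref{Nsigma} yields $\Theta(|a_j|^p)\le N\sigma$ for all $\sigma>0$. Hence $\Theta(|a_j|^p)=0$. On the other hand, $\cD_\tau^\infty u(x_j)\to\cD_\tau^\infty u(x_0)$ for each $\tau>0$, by \eqref{tail}. It follows that $D_s^pu(x_j)\to D_s^pu(x_0)<\infty$. The conclusion follows because $f$ is continuous and $m_j\ge0$.
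\end{proof}

\section{Viscosity solutions are weak solutions}

Throughout this section $u$ is a viscosity supersolution satisfying (H). We fix a point of $\Omega$, which we take as the origin, the corresponding ball $B$, and $R>0$ with $\overline{B_{6R}}\subset B$. Constants denoted by $C$ are independent of $\eps$.

\subsection{Infimal convolution}
For $0<\eps<R^q/M$ define
\[
u_\eps(x):=\min_{y\in\overline{B_{6R}}}\Big(u(y)+\frac{|x-y|^q}{\eps}\Big),
\]
and for each $x$ let $x_\eps$ be any minimizer. The function $u_\eps$ is Lipschitz on bounded sets. For $x\in B_{6R}$ we have $\inf_Bu\le u(x_\eps)\le u_\eps(x)\le u(x)$ and $|x-x_\eps|^q\le\eps M$. By lower semicontinuity,
\begin{equation}\label{pointconv}
x_\eps\to x,\qquad u(x_\eps)\to u(x),\qquad u_\eps(x)\to u(x)\qquad\text{as }\eps\to0.
\end{equation}
If $x\in B_{4R}$, then $x_\eps\in B_{5R}$, and $u_\eps(x)-\eps^{-1}|x-\cdot|^q$ touches $u$ at $x_\eps$. So Lemma \ref{contact} applies at $x_\eps$. For $|z|<R$, using $x_\eps+z$ and $x_\eps$ as competitors in $u_\eps(x+z)$ gives
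\begin{equation}\label{twobounds}
\delta u_\eps(x,z)\le\delta u(x_\eps,z),\qquad \delta u_\eps(x,z)\le\eps^{-1}\delta P(x-x_\eps,z).
\end{equation}

To deal with natural growth, we also use the exponential change of variables familiar from local equations \cite{KK}. With $\lambda$ as in \eqref{alg3}, set
\[
U_\eps:=-\lambda^{-1}e^{-\lambda u_\eps},\qquad U:=-\lambda^{-1}e^{-\lambda u}.
\]
In the next lemma we truncate the kernel and use the upper bound in \eqref{twobounds} to apply Fatou's lemma. This device comes from the treatment of the singular range in \cite{BM}; see also \cite{XZ}.

\begin{lemma}\label{approx}
For $x\in B_{4R}$ let
\[
m_\eps(x):=\int_{|z|<R}\Gamma_0\big(\delta u(x_\eps,z),\delta u_\eps(x,z)\big)\,d\mu.
\]
The limit $h_\eps(x):=\lim_{\tau\to0}\cL_\tau^Ru_\eps(x)$ exists in $(-\infty,+\infty]$, and
\begin{equation}\label{hlower}
h_\eps(x)\ge m_\eps(x)+f\big(x_\eps,u(x_\eps),D_s^pu(x_\eps)\big)-\cL_R^\infty u(x_\eps)\ge-A_1\cD_0^Ru_\eps(x)-C.
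\end{equation}
Moreover, for $0\le\varphi\in C_0^\infty(B_{4R})$,
\begin{equation}\label{weakeps}
\cE_0^R(u_\eps,\varphi)\ge\int h_\eps\varphi\,dx,\qquad \cE_0^R(U_\eps,\varphi)\ge-C\int\varphi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\delta u(x_\eps,z)$ and $g=\delta u_\eps(x,z)$, so that $g\le a$ and $|a|\le M$ for $|z|<R$. Then
\[
\cL_\tau^Ru_\eps(x)=\cL_\tau^Ru(x_\eps)+\int_{\tau\le|z|<R}\Gamma_0(a,g)\,d\mu\ \longrightarrow\ \cL_0^Ru(x_\eps)+m_\eps(x).
\]
Lemma \ref{contact} gives the first inequality in \eqref{hlower}. The second follows from \eqref{growth}, \eqref{alg2} and \eqref{tail}. The function $h_\eps$ is measurable, being a limit of continuous functions; no measurability of $x\mapsto x_\eps$ is needed.

By \eqref{twobounds} and \eqref{boundP}, $\cL_\tau^Ru_\eps\ge-C_\eps$ in $B_{4R}$, with $C_\eps$ independent of $\tau$. Since $u_\eps$ and $\varphi$ are Lipschitz, $\cE_\tau^R(u_\eps,\varphi)\to\cE_0^R(u_\eps,\varphi)$. The first inequality in \eqref{weakeps} now follows from \eqref{parts} and Fatou's lemma.

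Next, $\delta U_\eps(x,z)=e^{-\lambda u_\eps(x)}\Phi(g)$. The function $\Phi$ is increasing and $\Phi(g)\le g$. By \eqref{alg3}, we therefore have $J(\Phi(g))\le\min\{J(g),G(a)\}$, and so
\[
\cL_\tau^RU_\eps(x)\ge e^{-\lambda(p-1)u_\eps(x)}\max\Big\{\cL_\tau^Ru_\eps(x),\ \cL_\tau^Ru(x_\eps)+A\cD_\tau^Ru(x_\eps)\Big\}.
\]
The first entry of the maximum provides a lower bound uniform in $\tau$ and $x$. The limit of the second entry as $\tau\to0$ is at least $-C$, by Lemma \ref{contact}, \eqref{growth} and \eqref{tail}. Another application of \eqref{parts} and Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{strong}
We have $u\in W^{s,p}(B_{3R})$ and
\[
\lim_{\eps\to0}\int_{B_{2R}}\int_{|z|<R}|\delta u_\eps-\delta u|^p\,d\mu\,dx=0.
\]
\end{lemma}

\begin{proof}
Below, double integrals are taken over $\R^n\times\{|z|<R\}$ with respect to $dx\,d\mu(z)$. For a cut-off function $\xi\ge0$, let $\bar\xi(x,z):=\max\{\xi(x),\xi(x+z)\}$. Then
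\begin{equation}\label{product}
\delta(V\xi)=\bar\xi\,\delta V+\widetilde V\,\delta\xi,
\end{equation}
where $\widetilde V(x,z)$ is the value of $V$ at whichever of $x$, $x+z$ gives the smaller value of $\xi$. By mollification, the second inequality in \eqref{weakeps} extends to all $0\le\varphi\in W^{s,p}(\R^n)$ with compact support in $B_{4R}$. The functions $U_\eps$ are negative and uniformly bounded in $B_{6R}$.

Take $\zeta\in C_0^\infty(B_{4R})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{3R}$, and test with $-U_\eps\zeta^p$. By \eqref{product} and $|\delta(\zeta^p)|\le p\bar\zeta^{p-1}|\delta\zeta|$,
\[
\iint\bar\zeta^p|\delta U_\eps|^p\le C\iint\bar\zeta^{p-1}|\delta U_\eps|^{p-1}|\delta\zeta|+C.
\]
Young's inequality gives
\begin{equation}\label{cacc}
\iint\bar\zeta^p|\delta U_\eps|^p\le C.
\end{equation}
By \eqref{pointconv} and Fatou's lemma, the same bound holds for $U$. Thus $U$ and $u$ belong to $W^{s,p}(B_{3R})$.

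Now take $\xi\in C_0^\infty(B_{3R})$ with $0\le\xi\le1$ and $\xi=1$ in $B_{2R}$. Let $V_\eps:=U-U_\eps$, which is non-negative in $B_{6R}$, and test with $V_\eps\xi$. We get
\[
\iint\bar\xi\,J(\delta U_\eps)(\delta U_\eps-\delta U)\le\iint|\delta U_\eps|^{p-1}\widetilde V_\eps\,|\delta\xi|+C\int V_\eps\xi\,dx.
\]
Since $V_\eps\to0$ boundedly and pointwise, the right hand side tends to zero, by H\"older's inequality, \eqref{cacc} and dominated convergence. The convexity inequality $|a|^p-|b|^p\le pJ(a)(a-b)$ then gives
\[
\limsup_{\eps\to0}\iint\bar\xi\,|\delta U_\eps|^p\le\iint\bar\xi\,|\delta U|^p.
\]
Together with pointwise convergence, this shows that $\bar\xi|\delta U_\eps|^p\to\bar\xi|\delta U|^p$ in $L^1(dx\,d\mu)$. Finally, for $x\in B_{2R}$ and $|z|<R$,
\[
|\delta u_\eps-\delta u|^p\le C\bar\xi\,\big(|\delta U_\eps|^p+|\delta U|^p\big).
\]
The left hand side tends to zero pointwise, and the generalized dominated convergence theorem finishes the proof.
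\end{proof}

\subsection{Proof of Theorem \ref{ViscToWeak}}
By Lemma \ref{strong}, $\cD_0^Ru_\eps\to\cD_0^Ru$ in $L^1(B_{2R})$. There is also a sequence $\eps_j\to0$ such that, for a.e.\ $x\in B_{2R}$,
\[
g_j:=\delta u_{\eps_j}(x,\cdot)\longrightarrow\delta u(x,\cdot)\quad\text{in }L^p(B_R,\mu).
\]
For such an $x$, the sequence $g_j$ is bounded in $L^p(B_R,\mu)$ and $\Theta(|g_j|^p)=0$. By \eqref{pointconv} and Lemma \ref{contact}, we may apply Proposition \ref{stability} with $x_0=x$, $x_j=x_{\eps_j}$, $\theta_j=0$ and $r=R$. In view of \eqref{hlower} and \eqref{tail}, it gives
\[
\liminf_{j\to\infty}h_{\eps_j}(x)\ge f\big(x,u(x),D_s^pu(x)\big)-\cL_R^\infty u(x)\qquad\text{for a.e. }x\in B_{2R}.
\]

Let $0\le\varphi\in C_0^\infty(B_R)$. By Lemma \ref{strong}, $\cE_0^R(u_\eps,\varphi)\to\cE_0^R(u,\varphi)$. We apply Fatou's lemma to the functions $(h_{\eps_j}+A_1\cD_0^Ru_{\eps_j}+C)\varphi$, which are non-negative by \eqref{hlower}. Using \eqref{weakeps} and \eqref{parts}, we find
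\[
\cE(u,\varphi)=\cE_0^R(u,\varphi)+\int\varphi\,\cL_R^\infty u\,dx\ge\int f(x,u,D_s^pu)\,\varphi\,dx.
\]
The negative part of $f(\cdot,u,D_s^pu)$ is integrable in $B_R$ by \eqref{growth}. The last inequality then shows that the positive part is locally integrable there. The centre of $B_R$ was an arbitrary point of $\Omega$, so a partition of unity shows that $u$ is a weak supersolution in $\Omega$.

Finally, $u\le u_*$ by lower semicontinuity, and $u_*\le u$ by \eqref{lebesgue} applied to the model pair $(u,u)$. \qed

\section{Weak solutions are viscosity solutions}

Let $u$ be a weak supersolution satisfying (H), and put $u^*:=-(-u)_*$. The function $u_*$ is lower semicontinuous in $\Omega$, and $u_*\le u\le u^*$ a.e. After a change on a null set, we assume that these inequalities hold everywhere in $\Omega$. For a ball $B$ as in (H), the values of $u$ and $u_*$ in $B$ then lie between the essential infimum and the essential supremum of $u$ over $B$.

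The following lemma replaces the comparison principle. Its test function is the usual one in comparison proofs, but here we keep the energy of the difference and distribute it among the points of the support.

\begin{lemma}\label{goodpoints}
Let $\psi$ touch $u_*$ at $x_0\in B$. Then there are a function $\tilde\psi$, admissible at $x_0$, and constants $r_0,\nu,C>0$ with $\overline{B_{2r_0}(x_0)}\subset B$ for which the following holds. For each $r\in(0,r_0]$ there are points $x_j\to x_0$ with $u(x_j)\to u_*(x_0)$, $D_s^pu(x_j)<\infty$ and
\begin{equation}\label{good}
m_j+f\big(x_j,u(x_j),D_s^pu(x_j)\big)\le\cL_r^\infty u(x_j)+Cr^\nu,
\end{equation}
where $m_j:=\int_{|z|<r}\Gamma_{2/j}\big(\delta u(x_j,z),\delta\tilde\psi(x_j,z)\big)\,d\mu$. Also, $\cD_0^r\tilde\psi(x_j)\le Cr^\nu$.
\end{lemma}

\begin{proof}
Let $\tilde\psi:=\psi-|\cdot-x_0|^{\beta+1}$, with $\beta=2$ in case (a) of the definition of admissibility. This function is admissible at $x_0$. Choose $r_0$ so small that $\tilde\psi<u_*$ in $\overline{B_{2r_0}(x_0)}\setminus\{x_0\}$, this closed ball lies in $B$, and Lemma \ref{test} holds for $\tilde\psi$. Define
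\[
w:=(\tilde\psi+1/j-u)_+\ \text{ in }B_{2r_0}(x_0),\qquad w:=0\ \text{ elsewhere},\qquad S_j:=\{w>0\}.
\]
Since $u_*(x_0)=\tilde\psi(x_0)$, the set $S_j$ has positive measure. On $S_j$ we have $\tilde\psi\le u_*\le u<\tilde\psi+1/j$. As $u_*-\tilde\psi$ is lower semicontinuous and vanishes only at $x_0$, the sets $S_j$ shrink to $x_0$. Thus any choice of $x_j\in S_j$ satisfies $x_j\to x_0$ and $u(x_j)\to u_*(x_0)$.

For large $j$ we have $S_j\subset B_{r_0/2}(x_0)$. Then $w\in W^{s,p}(\R^n)$ has compact support in $\Omega$, and $0\le w\le1/j$. By \eqref{parts} and Lemma \ref{test}, $\cE_0^r(\tilde\psi,w)\le Cr^\nu\int w$. Testing the equation with $w$, we deduce that
\begin{equation}\label{diff}
\cE_0^r(\tilde\psi,w)-\cE_0^r(u,w)\le\int w\,\big[Cr^\nu+\cL_r^\infty u-f(x,u,D_s^pu)\big]\,dx.
\end{equation}
The left hand side is $\frac12\int\int_{|z|<r}F\,d\mu\,dx$, where $F:=(J(\delta\tilde\psi)-J(\delta u))\,\delta w$. Since $w$ is a non-decreasing function of $\tilde\psi-u$, we have $F=|J(\delta u)-J(\delta\tilde\psi)|\,|\delta w|$. The function $F$ is symmetric in the two points $x$ and $x+z$, and it vanishes unless one of them lies in $S_j$. Therefore
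\[
\frac12\int_{\R^n}\int_{|z|<r}F\,d\mu\,dx=\int_{S_j}w(x)\int_{|z|<r}\frac{F(x,z)}{w(x)+w(x+z)}\,d\mu\,dx.
\]
Let $x\in S_j$. If $w(x+z)=0$, then $|\delta w|=w(x)+w(x+z)$. Otherwise $|\delta w|=|\delta u-\delta\tilde\psi|$ and $w(x)+w(x+z)\le2/j$. In both cases the inner integrand is at least $\Gamma_{2/j}(\delta u,\delta\tilde\psi)$. So \eqref{diff} gives
\[
\int_{S_j}w\,\Big[\int_{|z|<r}\Gamma_{2/j}(\delta u,\delta\tilde\psi)\,d\mu+f(x,u,D_s^pu)-\cL_r^\infty u-Cr^\nu\Big]\,dx\le0.
\]
The bracket is thus non-positive on a subset of $S_j$ of positive measure. We choose $x_j$ in this subset with $D_s^pu(x_j)<\infty$. The last assertion of the lemma is part of Lemma \ref{test}.
\end{proof}

\subsection{Proof of Theorem \ref{WeakToVisc}}
Fix a ball $B$ as in (H).

\smallskip
\noindent STEP 1: $(u,u_*)$ is a model pair in $B$.

Let $x_0\in B$ be a contact point of $u_*$, and take $r$ and $x_j$ as in Lemma \ref{goodpoints}. For large $j$, \eqref{alg2} gives $A\cD_0^ru(x_j)\le m_j+Cr^\nu$. By \eqref{growth}, the left hand side of \eqref{good} is then at least $-A\cD_r^\infty u(x_j)-C_0-Cr^\nu$. Hence
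\[
\int_{|z|\ge r}G\big(u(x_j+z)-u(x_j)\big)\,d\mu=-\cL_r^\infty u(x_j)-A\cD_r^\infty u(x_j)\le C_0+Cr^\nu .
\]
Letting $j\to\infty$ with the help of \eqref{tail}, and then $r\to0$, we obtain \eqref{model} with $v=u_*$.

Now \eqref{lebesgue} holds with $v=u_*$ at every point of $\Omega$. By Lebesgue's differentiation theorem $u=u_*$ a.e., and every point of $\Omega$ is a Lebesgue point of $u_*$. From now on we take $u=u_*$ everywhere, so that $(u,u)$ is a model pair in $B$.

\smallskip
\noindent STEP 2: The viscosity inequality.

Let $\psi$ touch $u$ at $x_0\in B$, and apply Lemma \ref{goodpoints} to this representative. The functions $g_j:=\delta\tilde\psi(x_j,\cdot)$ satisfy $|g_j(z)|\le C|z|$ in $B_r$. So Proposition \ref{stability} applies with $\theta_j=2/j$. By \eqref{good} and \eqref{tail}, it gives $D_s^pu(x_0)<\infty$ and
\[
f\big(x_0,u(x_0),D_s^pu(x_0)\big)\le\cL_r^\infty u(x_0)+Cr^\nu\qquad\text{for }0<r\le r_0.
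\]
By \eqref{patch}, $D_s^p\psi_r(x_0)\to D_s^pu(x_0)$ and $\fl\psi_r(x_0)=\cL_r^\infty u(x_0)+o(1)$. Since $f$ is continuous, \eqref{visc} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases (H) holds for $u$ with the right hand side $f$, and for $-u$ with $-f(x,-t,\eta)$. It holds in the same way for a continuous representative of $u$. Thus, if $u$ agrees a.e.\ with a viscosity solution, it is a weak solution by Theorem \ref{ViscToWeak}.

Conversely, let $u$ be a weak solution. By Theorem \ref{WeakToVisc}, $u_*$ is a viscosity supersolution and $u^*$ is a viscosity subsolution. At every $x\in\Omega$, both $u_*(x)$ and $u^*(x)$ equal $\lim_{\rho\to0}\fint_{B_\rho(x)}u$. So $u_*=u^*$ is a viscosity solution that agrees with $u$ a.e.
\end{proof}

\subsection{Counterexamples}
We first show that Theorem \ref{WeakToVisc} is false for the definition recalled in Remark \ref{remBM}.

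\begin{prop}\label{spike}
Let $u\in X(\Omega)$ be a supersolution in the sense of \eqref{BMdef}, and let $\psi$ touch $u$ at $x_0$. Then, for all small $r$,
\begin{equation}\label{supf}
\fl\psi_r(x_0)\ge\sup_{\tau\ge0}f\big(x_0,u(x_0),D_s^p\psi_r(x_0)+\tau\big).
\end{equation}
In particular, for $f=(1+\eta)^{(p-1)/p}$ there is no such supersolution. For $f=\arctan\eta$, the classical solution $u\equiv0$ is not one.
\end{prop}

\begin{proof}
Fix $\tau>0$ and $y_0\in\Omega\setminus\overline{B_r(x_0)}$. For large $k$, let $E_k$ be the ball centred at $y_0$ with $k^p\int_{E_k}|y-x_0|^{-n-sp}dy=\tau$. The function $\psi^k:=\psi_r-k\chi_{E_k}$ may be used in \eqref{BMdef}. Since $u$ is bounded near $y_0$,
\[
\fl\psi^k(x_0)=\fl\psi_r(x_0)+O(1/k),\qquad D_s^p\psi^k(x_0)=D_s^p\psi_r(x_0)+\tau+O(1/k).
\]
Letting $k\to\infty$ proves \eqref{supf}.

Contact points always exist, as one sees by minimizing $u+\eps^{-1}|\cdot-x|^q$ over a closed ball centred at $x$, with $\eps$ small. For the first choice of $f$, the right hand side of \eqref{supf} is infinite. For the second, take $\psi=-|\cdot-x_0|^q$. The right hand side of \eqref{supf} is $\pi/2$, while the left hand side tends to $0$ as $r\to0$.
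\end{proof}

Both right hand sides in Proposition \ref{spike} satisfy all the assumptions on $f$ in \cite[Theorem 1.1]{BM}. We finish with the sharpness of (H). The power function in part (ii) imitates a familiar example for superquadratic Hamiltonians, see \cite{DP}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Given $m>1$, fix $\alpha\in(0,s)$ so small that
\[
\sigma:=mp(s-\alpha)-\big(sp-\alpha(p-1)\big)>0.
\]

(i) Let $u(x):=\sum_{i\ge0}b^{-\alpha i}\cos(b^ix_1)$, with $b>1$ large. This function is bounded and $\alpha$-H\"older continuous, so $|\cL_r^\infty u|\le Cr^{\alpha(p-1)-sp}$. For $r=b^{-k}$ and $|z|<2r$, summing separately over $i<k$ and $i>k$ gives
\[
\Big|\delta u(x,z)-r^\alpha\Big[\cos\frac{x_1+z_1}{r}-\cos\frac{x_1}{r}\Big]\Big|\le2r^\alpha\Big(\frac1{b^{1-\alpha}-1}+\frac1{b^\alpha-1}\Big).
\]
The integral $\int_{1\le|z|<2}|\cos(t+z_1)-\cos t|^p\,d\mu$ is a positive, continuous and periodic function of $t$. So for large $b$ there is $c>0$ such that $\cD_r^{2r}u(x)\ge cr^{-p(s-\alpha)}$ for all $x$ and all $r=b^{-k}$. Thus $D_s^pu\equiv+\infty$, and $u\notin W^{s,p}_{loc}(\Omega)$. On the other hand, if $\psi$ touches $u$ at $x_0$, then along $r=b^{-k}$
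\[
\fl\psi_r(x_0)+\big(D_s^p\psi_r(x_0)\big)^m\ge o(1)+r^{\alpha(p-1)-sp}\big(c^mr^{-\sigma}-C\big)\longrightarrow+\infty.
\]

(ii) Let $u(x):=|x|^\alpha$, which belongs to $X(\Omega)$. By Lemma \ref{test}, scaling and rotation invariance, for $x\ne0$ and $\tau>0$ we have
\begin{gather*}
\fl u(x)=c_1|x|^{\alpha(p-1)-sp},\qquad |\cL_\tau^\infty u(x)|\le C|x|^{\alpha(p-1)-sp},\\
D_s^pu(x)=c_2|x|^{-p(s-\alpha)},
\end{gather*}
with $c_1\in\R$ and $c_2>0$. These powers are locally integrable because $sp\le n$. By \eqref{parts} and dominated convergence, $u$ is a weak solution for $f:=c_1c_2^{-m}|x|^\sigma\eta^m$. The function $\psi=-|x|^q$ touches $u$ at the origin, where $f$ vanishes identically. Since $\fl\psi_r(0)\to-\infty$, condition \eqref{visc} fails.

(iii) Let $u=\chi_O$ with $O$ open, so that $u$ is lower semicontinuous. Since $|a|^p-J(a)\ge0$ for $a\in\{-1,0,1\}$, we have $\cL_r^\infty u+\cD_r^\infty u\ge0$ everywhere. By \eqref{patch}, $u$ is a viscosity supersolution for $f=-\eta$.

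Now let $b_k:=1/\log k$, and let $O$ be the union of the slabs $\{b_{k+1}<x_1<b_k\}$ with $k\ge4$ even. The widths $\ell_k:=b_k-b_{k+1}$ are decreasing and comparable to $1/(k\log^2k)$. In the slab of index $k$ we have $D_s^pu\ge c\,\ell_k^{-sp}$. Hence $\int_{B_{1/2}}D_s^pu\,dx=\infty$, because $\sum_{k\text{ even}}\ell_k^{1-sp}=\infty$.

(iv) Let $u=\chi_{\{x_1>0\}}$. For $x_1\neq0$ we have $D_s^pu=c|x_1|^{-sp}$ and $\fl u=(2u-1)D_s^pu$, with absolutely convergent integrals. Since $sp<1$, the function $D_s^pu$ is locally integrable, and $u$ is a weak solution by \eqref{parts} and dominated convergence. It has no continuous representative.
\end{proof}

In (iii) and (iv), inequality \eqref{growth} holds with $A=1$ and $\osc u=1$. Thus only the strictness of the inequality $A\osc_Bu<1$ is missing from (H).

\end{document}
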